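\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{rmk}[Theorem]{Remark}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\gn}{\mathfrak{n}}

\title{The order of growth in Shafarevich's theorem over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a finite field of odd characteristic. Over a curve of genus $g$ defined over $k$, the non-isotrivial elliptic curves of conductor at most $\gn$ fall into $\exp O(g+\deg\gn)$ geometric isogeny classes. We prove that this bound has the correct order. We also construct projective curves over $k$ of arbitrarily large genus $g$ which carry $\exp(cg)$ geometrically non-isogenous abelian schemes of a fixed dimension.
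\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field. By a theorem of Shafarevich and its analogue for function fields, the elliptic curves over $K$ of bounded conductor lie in finitely many isogeny classes. The size of this finite set is poorly understood. For $K=\Q$, Brumer and Silverman \cite{BS} showed that there are $O(N^{1/2+\epsilon})$ curves of conductor $N$, and Helfgott and Venkatesh \cite{HV} lowered the exponent. The expected bound is $O(N^\epsilon)$. Thus these upper bounds are exponential in the natural parameter $\log N$, while the truth is believed to be subexponential.

Lower bounds are harder to come by, once twists are discounted. The usual source is the $S$-unit equation, since a solution of $\lambda+\mu=1$ gives the curve $y^2=x(x-1)(x-\lambda)$. Erd\H{o}s, Stewart and Tijdeman \cite{EST} found sets of $s$ primes for which that equation has $\exp(s^{1/2-\epsilon})$ solutions, and Konyagin and Soundararajan \cite{KS} raised the exponent to $2-\sqrt2-\epsilon$. Both bounds are subexponential.

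It has recently become clear that such counting problems can behave differently when $K$ moves in a tower with many small primes. This is the mechanism behind the disproof of the unit distance conjecture \cite{OAI}. Fields of growing degree were also used by Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} to produce unit equations in a large number of variables with exponentially many solutions. In coding theory the phenomenon is older: Ashikhmin, Barg and Vl\u{a}du\c{t} \cite{ABV} used curves with many points to construct linear codes with exponentially many words of minimum weight.

Here we ask whether a subexponential bound in Shafarevich's theorem can hold uniformly in $K$. For function fields of odd characteristic the answer is no, and we determine the true order of growth.

\subsection{The counting function}
Throughout, $k$ is a finite field of odd characteristic $p$ and cardinality $q$, and $k_n$ is its extension of degree $n$. A \emph{curve} over $k$ is smooth, projective and geometrically connected. Two abelian varieties over a field are \emph{geometrically isogenous} if they are isogenous over an algebraic closure. This relation identifies an abelian variety with all of its twists and all of its Frobenius pullbacks, so that neither of these contributes to our counts.

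\begin{defn}
Let $X$ be a curve over $k$ and let $\gn$ be an effective divisor on $X$. Let $\mathcal{E}(X,\gn)$ be the number of geometric isogeny classes of non-isotrivial elliptic curves over $k(X)$ with conductor at most $\gn$. Let $\mathcal{E}_k(n)$ be the maximum of $\mathcal{E}(X,\gn)$ over all pairs with $g(X)+\deg\gn\leq n$.
\end{defn}

\subsection{Statement of main theorems}

\begin{Theorem}\label{main}
There are constants $c_1,c_2>0$, depending only on $k$, such that
$$e^{c_1n}\leq \mathcal{E}_k(n)\leq e^{c_2n}$$
for all sufficiently large $n$.
\end{Theorem}

The upper bound is a routine consequence of Szpiro's inequality, and the content of the theorem is the lower bound.

A non-isotrivial elliptic curve has bad reduction somewhere. In higher dimension we can dispense with the bad places.

\begin{Theorem}\label{main2}
Let $\delta=4$ if $p\neq5$, and let $\delta=6$ if $p=5$. There is a constant $c>0$, depending only on $k$, and there are curves $X'$ over $k$ of arbitrarily large genus $g'$, such that $X'$ carries at least $e^{cg'}$ abelian schemes of relative dimension $\delta$, no two of which have geometrically isogenous generic fibers. These generic fibers are Jacobians.
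\end{Theorem}

\begin{rmk}
The base curve varies in both theorems, so they do not contradict the expectation of \cite{BS} for a fixed field. We do not settle the corresponding question for number fields. The method requires towers in which the number of places of norm $Q$, divided by the genus, exceeds a power of $Q$ greater than $Q^{1/3}$. Function fields allow any exponent below $1/2$, but we know of no towers of number fields of comparable quality.
\end{rmk}

\subsection{Outline of the construction}
Both theorems come from the curves
$$C_{a,b}\colon\quad y^r=x(x^2+2ax+b),$$
where $r\neq3,p$ is a prime. These have good reduction wherever $a$ is regular and $b$ and $a^2-b$ are units.

In \S\ref{functions} we take a curve $X$ with a large set $S$ of points of small degree, and find exponentially many functions $b$ with all zeros and poles in $S$, as in \cite{ABV}. We then use the Riemann--Roch theorem to choose $a$ so that a large part of the zero divisor of $a^2-b$ lies in $S$ as well. There are so many choices that the rest of the zero divisor repeats exponentially often, and we add it to $S$. Adjoining a popular cofactor to $S$ is the idea of \cite{EST}, and producing that cofactor from a congruence to a smooth modulus is the idea of \cite{KS}.

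In \S\ref{isogeny} we show that only polynomially many of the resulting Jacobians lie in one geometric isogeny class. The theorems are deduced in \S\ref{conclusion}. The facts about $C_{a,b}$ that we need are proved in \S\ref{curves}.

\section{Functions with zeros in a fixed set}\label{functions}

The goal of this section is the following statement.

\begin{prop}\label{many}
There is a constant $C_0$, depending only on $k$, and a sequence of curves over $k$ whose genera tend to infinity with bounded consecutive ratios, with the following property. On each curve $X$ of the sequence, of genus $g$, there are a reduced divisor $\Sigma$ with $g\leq\deg\Sigma\leq C_0g$ and a set $\mathcal{P}$ of at least $3^g/24$ pairs $(a,b)$ of nonzero elements of $k(X)$, such that:
\begin{itemize}
\item[(i)] Outside $\Sigma$, the function $a$ is regular and the functions $b$ and $a^2-b$ are units.
\item[(ii)] The functions $t=b/a^2$, for $(a,b)\in\mathcal{P}$, are nonconstant, pairwise distinct, and of degree at most $C_0g$.
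\end{itemize}
\end{prop}

\subsection{The base curves}
For an even integer $m\geq2$ put
$$Q=q^m,\qquad s=q^{m/2},\qquad A=\lfloor s/2m\rfloor.$$
As $m\to\infty$, the ratio $A^{11}/Q^5$ is asymptotic to $s/(2m)^{11}$ and so tends to infinity. We may therefore fix $m$ so that
\begin{equation}\label{choice}
A\geq36,\qquad (A/4)^4\geq48q,\qquad \frac{A^{11}}{2^{30}\,18^3\,q^2\,Q^5}\geq3.
\end{equation}

Consider the fields $k(x_1,\dots,x_n)$ defined by
$$x_{i+1}^s+x_{i+1}=\frac{x_i^s}{x_i^{s-1}+1}.$$
Garcia and Stichtenoth \cite{GS} prove the following after extension of constants to $k_m$. The $n$th field has degree $s^{n-1}$ over the first, and the pole of $x_1$ is totally ramified in it. Every place $x_1=\alpha$ with $\alpha\in k_m$ and $\alpha^s+\alpha\neq0$ splits completely. The genus is
$$g=(s^{\lceil n/2\rceil}-1)(s^{\lfloor n/2\rfloor}-1)\leq s^n.$$
For $n\geq2$ these fields define our curves $X$ over $k$. The ratio of consecutive genera is at most $s+1$.

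At most $2s$ elements of $k_m$ fail to generate it over $k$, and $s$ elements satisfy $\alpha^s+\alpha=0$. Hence $X$ has at least $(s^2-3s)s^{n-1}/m\geq Ag$ closed points of degree $m$. Fix a set $S$ of exactly $N=Ag$ such points. We identify subsets of $S$ with reduced divisors. By Weil's theorem the class number of $X$ satisfies
$$h\leq(1+\sqrt q)^{2g}\leq(4q)^g.$$

\subsection{Split divisors}
The subsets of $S$ of cardinality $4g$ all have degree $4mg$, so they lie in at most $h$ divisor classes. Choose a class containing as many of them as possible, and let $\mathcal{B}$ be the collection of those subsets which lie in it. Then
\begin{equation}\label{sizeB}
\#\mathcal{B}\geq\frac1h\binom{Ag}{4g}\geq\left(\frac{(A/4)^4}{4q}\right)^{g}\geq12.
\end{equation}
Fix $D\in\mathcal{B}$. For each $Y\in\mathcal{B}$ choose a function $f_Y$ with divisor $Y-D$.

For $Y_1,Y_2\in\mathcal{B}$, let $G(Y_1,Y_2)$ be the set of points $P\in S\setminus D$ at which the value of $f_{Y_1}f_{Y_2}$ is a nonzero square in the residue field $k(P)$. Call the ordered pair $(Y_1,Y_2)$ \emph{good} if $Y_1\neq Y_2$ and $\#G(Y_1,Y_2)\geq N/6$.

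\begin{lemma}\label{good}
There are at least $(\#\mathcal{B})^2/12$ good pairs.
\end{lemma}

\begin{proof}
For $P\in S\setminus D$, let $\chi_Y(P)\in\{0,\pm1\}$ be the quadratic character of $f_Y(P)$. For any pair, the product $\chi_{Y_1}\chi_{Y_2}$ is nonzero at no fewer than $N-12g\geq2N/3$ points. Therefore
$$2\,\#G(Y_1,Y_2)\geq\frac{2N}{3}+\sum_{P}\chi_{Y_1}(P)\chi_{Y_2}(P).$$
Summed over all ordered pairs, the last term becomes $\sum_P(\sum_Y\chi_Y(P))^2\geq0$. So the average of $\#G(Y_1,Y_2)$ is at least $N/3$. As $\#G(Y_1,Y_2)\leq N$, at least one sixth of all pairs have $\#G(Y_1,Y_2)\geq N/6$. By \eqref{sizeB}, the diagonal makes up at most one twelfth of all pairs.
\end{proof}

Let $\mathcal{Z}$ be the set of divisors $Z=Y_1+Y_2$ arising from good pairs. Given $Z$, the pair is determined by the subset $Y_1$ of $\supp Z$, which has at most $8g$ elements. Thus
\begin{equation}\label{sizeZ}
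\#\mathcal{Z}\geq\frac{(\#\mathcal{B})^2}{12\cdot2^{8g}}.
\end{equation}
For each $Z\in\mathcal{Z}$ choose one good pair with sum $Z$, and put $b_Z=f_{Y_1}f_{Y_2}$ and $G_Z=G(Y_1,Y_2)$. Then $\divv b_Z=Z-2D$, and $G_Z$ is disjoint from both $D$ and $Z$. Since $Y_1\neq Y_2$, some coefficient of $Z$ is odd, so $b_Z$ is not a square in $k(X)$.

\subsection{Square roots}
Let $\mathcal{T}$ be the set of pairs $(Z,T)$, where $Z\in\mathcal{Z}$ and $T\subset G_Z$ has cardinality $3g$. We have
\begin{equation}\label{sizeT}
\#\mathcal{T}\geq(A/18)^{3g}\,\#\mathcal{Z}.
\end{equation}

Let $(Z,T)\in\mathcal{T}$ and write $b=b_Z$. The divisor $D-T$ has degree $mg>2g-2$, so the evaluation map
$$H^0(X,\mathcal{O}(D))\to\bigoplus_{P\in T}k(P)$$
is surjective. Choose $a\in H^0(X,\mathcal{O}(D))$ with $a(P)^2=b(P)$ for all $P\in T$. These values are nonzero, so $a\neq0$. The function $a^2-b$ is nonzero because $b$ is not a square. It lies in $H^0(X,\mathcal{O}(2D))$ and vanishes on $T$. Hence
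\begin{equation}\label{defU}
\divv(a^2-b)=T+U-2D
\end{equation}
for an effective divisor $U=U(Z,T)$ of degree $8mg-3mg=5mg$.

\subsection{The residual divisor}
We now prove Prop.~\ref{many}. The number of effective divisors of degree $5mg$ on $X$ is
$$h\,\frac{q^{5mg+1-g}-1}{q-1}\leq2\cdot4^gQ^{5g}.$$
By \eqref{sizeB}, \eqref{sizeZ} and \eqref{sizeT}, some divisor $U$ equals $U(Z,T)$ for at least
$$\frac1{24}\left(\frac{(A/4)^8\,(A/18)^3}{(4q)^2\cdot2^8\cdot4\,Q^5}\right)^{g}
=\frac1{24}\left(\frac{A^{11}}{2^{30}\,18^3\,q^2\,Q^5}\right)^{g}\geq\frac{3^g}{24}$$
elements of $\mathcal{T}$. Let $\mathcal{P}$ be the set of the corresponding pairs $(a,b)$, and let $\Sigma=S\cup\supp U$. Put $C_0=(A+5)m$. Then $g\leq\deg\Sigma\leq C_0g$, and (i) holds by construction.

The function $t=b/a^2$ is a quotient of two sections of $\mathcal{O}(2D)$, so its degree is at most $8mg\leq C_0g$. By \eqref{defU},
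$$\divv(t^{-1}-1)=U+T-Z.$$
Here $U$ is fixed, and $T$ and $Z$ are effective with disjoint supports. It follows that $t$ determines $(Z,T)$. Moreover this divisor has positive coefficients at the points of $T$, so $t$ is nonconstant. This proves (ii), together with the bound on $\#\mathcal{P}$. \qed

\section{Isogeny classes in a one-parameter family}\label{isogeny}

Fix a prime $r\neq3,p$. Let $V=\pr^1\setminus\{0,1,\infty\}$ with coordinate $t$, and let $J\to V$ be the relative Jacobian of the family $C_{1,t}$. It is an abelian scheme of dimension $r-1$. For a nonconstant function $t$ on a curve $X$, let $J_t$ be the pullback of $J$ to $k(X)$.

\begin{prop}\label{few}
There is a constant $C_1$, depending only on $k$ and $r$, with the following property. Let $X$ be a curve over $k$ of genus $g\geq1$, and let $t_1,\dots,t_M\in k(X)$ be distinct nonconstant functions of degree at most $d$. If the $J_{t_i}$ are all geometrically isogenous, then $M\leq(g+d)^{C_1}$.
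\end{prop}

The idea is that, at any point of $X$, the values of the $t_i$ are confined to a short list. We then apply the double count which proves the Johnson bound in coding theory. Since the statement is geometric, we may assume in this section that $k$ contains the $r$th roots of unity.

\subsection{The fibers over a finite field}
Fix an odd prime $\ell\neq p$ with $\ell\equiv1\pmod r$.

\begin{lemma}\label{list}
There is a constant $C_2$ such that the following holds. If $e,n\geq1$ satisfy $q^{n/2}\geq3\ell^{3e}$, then each geometric isogeny class contains $J_\tau$ for at most $C_2\ell^{-e/2}q^n$ points $\tau\in V(k_n)$.
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the sheaf of rank two provided by Prop.~\ref{monodromy}, and let $I$ be the index of its projective geometric monodromy group in $\PGL_2(\Z_\ell)$. Write $\rho=\tr^2/\det$. This is a class function on $\PGL_2$ which is invariant under inversion. For $\tau\in V(k_n)$, let $\rho(\tau)\in\Z_\ell$ be its value on the Frobenius of $k_n$ acting on $\mathcal{L}_\tau$.

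Suppose $J_\tau$ and $J_{\tau'}$ are geometrically isogenous. Then each Frobenius eigenvalue of $J_{\tau'}$ is a Frobenius eigenvalue of $J_\tau$ multiplied by a root of unity. That root of unity has degree at most $(2r-2)^2$ over $\Q$. So the number of values taken by $\rho(\tau)$ on one geometric isogeny class is bounded in terms of $r$. It therefore suffices to bound the number of $\tau$ with $\rho(\tau)\equiv c\pmod{\ell^e}$, for a given $c$.

For a matrix with entries $u_{ij}$, the condition $\rho=c$ reads
$$(u_{11}+u_{22})^2=c\,(u_{11}u_{22}-u_{12}u_{21}).$$
This is a monic quadratic equation in $u_{11}$, and so it has at most $2\ell^{e/2}$ solutions modulo $\ell^e$ once the other entries are fixed. As $\#\GL_2(\Z/\ell^e)\geq\ell^{4e}/2$, the set $R_c$ defined by $\rho=c$ has density at most $4\ell^{-e/2}$ in $\PGL_2(\Z/\ell^e)$.

Let $H^0\subset H\subset\PGL_2(\Z/\ell^e)$ be the images of the geometric and arithmetic fundamental groups of $V$, and let $W\to V$ be the associated $H$-torsor. Over $\overline k$ it has $[H:H^0]$ components. Each is a tame cover of $V$ of degree $\#H^0\leq\ell^{3e}$, and hence has genus at most $\ell^{3e}$.

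Fix $\gamma\in H$. On a given component, the equation $\Fr_q^n(w)=w\gamma$ either has no solutions, or defines the rational points of a $k_n$-form of that component. By Weil's bound it has at most
$$q^n+1+2\ell^{3e}q^{n/2}\leq2q^n$$
solutions there. If $\rho(\tau)\equiv c$, then each of the $\#H$ points of $W(\overline k)$ above $\tau$ solves this equation for some $\gamma\in R_c\cap H$. The number of such $\tau$ is thus at most
$$\frac{\#R_c\cdot[H:H^0]\cdot2q^n}{\#H}=\frac{\#R_c}{\#H^0}\cdot2q^n\leq8I\ell^{-e/2}q^n.\qedhere$$
\end{proof}

\subsection{Counting coincidences}
We now prove Prop.~\ref{few}. Let $e\geq1$ be minimal with $C_2\ell^{-e/2}\leq1/(16d)$, and let $n$ be minimal with
$$q^{n/2}\geq3\ell^{3e}+4g+48d.$$
Then $q^n$ is at most a fixed power of $g+d$. By Weil's bound, $q^n/2\leq\#X(k_n)\leq2q^n$.

Let $P\in X(k_n)$. If $t_i(P)$ and $t_j(P)$ both lie in $V$, then $J_{t_i}$ and $J_{t_j}$ have good reduction at $P$. An isogeny between them over a finite extension of $k(X)$ then specializes to an isogeny between $J_{t_i(P)}$ and $J_{t_j(P)}$ over $\overline k$. By Lemma~\ref{list}, the number of distinct values among $t_1(P),\dots,t_M(P)\in\pr^1(k_n)$ is at most
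$$3+\frac{q^n}{16d}\leq\frac{q^n}{8d}.$$

Let $\nu$ be the number of triples $(P,i,j)$ with $P\in X(k_n)$ and $t_i(P)=t_j(P)$. The Cauchy--Schwarz inequality at each $P$ gives
$$\nu\geq\frac{q^n}{2}\cdot\frac{8d}{q^n}M^2=4dM^2.$$
On the other hand, two distinct maps $X\to\pr^1$ of degree at most $d$ agree at no more than $2d$ points. So $\nu\leq2q^nM+2dM^2$. Comparing the two bounds gives $M\leq q^n/d$. \qed

\section{Conclusion of the proofs}\label{conclusion}

Let $X$, $\Sigma$ and $\mathcal{P}$ be as in Prop.~\ref{many}, and put $K=k(X)$. The substitution $(x,y)\mapsto(ax,a^{3/r}y)$ identifies $C_{a,b}$ with $C_{1,b/a^2}$ over $\overline K$. By Prop.~\ref{few}, the Jacobians of the $C_{a,b}$, for $(a,b)\in\mathcal{P}$, fall into at least
\begin{equation}\label{classes}
\frac{3^g}{24\,((C_0+1)g)^{C_1}}\geq2^g
\end{equation}
geometric isogeny classes, as soon as $g$ is large.

\subsection{Elliptic curves: the lower bound}
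Take $r=2$. The elliptic curve $E=C_{a,b}$ has discriminant $64b^2(a^2-b)$, so it has good reduction outside $\Sigma$. Its $j$-invariant is
$$j=\frac{64\,(4-3t)^3}{t^2(1-t)},\qquad t=b/a^2,$$
which is nonconstant.

The $2$-torsion of $E$ is rational over an extension of degree at most $2$, so Galois acts on the $2$-adic Tate module through a pro-$2$ group. Since $p$ is odd, this action is tame. The conductor of $E$ is therefore at most $2\Sigma$.

By \eqref{classes} we have $\mathcal{E}(X,2\Sigma)\geq2^g$, while $g+\deg2\Sigma\leq(2C_0+1)g$. The genera which occur have bounded consecutive ratios, so this proves the lower bound of Thm.~\ref{main} for all large $n$.

\subsection{Elliptic curves: the upper bound}
Let $(X,\gn)$ be any pair with $g+\deg\gn\leq n$, and let $E/k(X)$ be non-isotrivial with conductor at most $\gn$. Write $j(E)=j_0^{p^e}$ with $j_0$ not a $p$th power, and choose $E_0/k(X)$ with invariant $j_0$. Then $E$ is a quadratic twist of $E_0^{(p^e)}$. Since $p$ is odd, we may twist $E_0$ so that $E\cong E_0^{(p^e)}$. Now $E_0$ is isogenous to $E$ over $k(X)$, and so has the same conductor.

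Szpiro's inequality, which holds in all characteristics by \cite[Th\'eor\`eme 0.1]{PS}, bounds the degree of the minimal discriminant of $E_0$ by $6(2g-2+\deg\gn)$. Hence $\deg j_0\leq12n$.

There are at most $(4q)^gq^{d+1}$ effective divisors of degree $d$ on $X$, and a function is determined up to a scalar by its zeros and poles. So there are $\exp O(n)$ possibilities for $j_0$. As $j_0$ determines the geometric isogeny class of $E$, Thm.~\ref{main} follows. \qed

\subsection{Removal of the bad places}
Return to the curve $X$ of Prop.~\ref{many}, and take $r=\delta+1\in\{5,7\}$. Since $\deg2\Sigma>2g-2$, there is a function $f$ with a pole of order exactly $3$ at each point of $\Sigma$ and no other poles. Let $K'=K(f^{1/2r})$.

Because $2r$ is prime to $3p$, the extension $K'/K$ has degree $2r$, is tame, and is totally ramified above $\Sigma$. In particular $K'$ is the function field of a curve $X'$ over $k$. The branch locus has degree at most $4\deg\Sigma$, so the Riemann--Hurwitz formula gives
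$$g\leq g'\leq2rg+4r\deg\Sigma\leq(2r+4rC_0)g.$$

By Prop.~\ref{reduction}, the Jacobian of each $C_{a,b}$ with $(a,b)\in\mathcal{P}$ has good reduction at every place of $K'$. Its N\'eron model is thus an abelian scheme over $X'$ of dimension $r-1=\delta$. The count \eqref{classes} is unaffected by the base change, and this proves Thm.~\ref{main2}. \qed

\section{Appendix: The curves $y^r=x(x^2+2ax+b)$}\label{curves}

Let $r\neq3$ be prime. Over a field of characteristic prime to $2r$ in which $b(a^2-b)\neq0$, let $C_{a,b}$ denote the smooth projective model of the equation above. The map $x$ has degree $r$. It is totally ramified over the three roots of the cubic and over $\infty$, and is unramified elsewhere. So $C_{a,b}$ has genus $r-1$.

Over a regular base on which $2rb(a^2-b)$ is invertible, the branch divisor is \'etale and the cover is tame. The curves $C_{a,b}$ then form a smooth proper family.

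\subsection{Reduction}

\begin{prop}\label{reduction}
Suppose $r\geq5$ and $r\neq p$. Let $F$ be a local field of characteristic $p$, and let $a,b\in F$ with $b(a^2-b)\neq0$.
\begin{itemize}
\item[(i)] If $a$ is integral and $b$ and $a^2-b$ are units, then $C_{a,b}$ has good reduction.
\item[(ii)] In any case, the Jacobian of $C_{a,b}$ has good reduction over every finite extension $F'/F$ whose ramification index is divisible by $2r$.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) follows from the preceding paragraph. For (ii), we may replace $F$ and $F'$ by the completions of their maximal unramified extensions. Every unit is then a $2r$th power. So $F'$ contains the unique quadratic extension $F_2$ of $F$, and every element of $F_2$ is an $r$th power in $F'$.

The roots $e_1,e_2,e_3$ of the cubic lie in $F_2$. Label them so that
$$v(e_2-e_1)=v(e_2-e_3)\leq v(e_3-e_1).$$
An affine change of $x$ and a rescaling of $y$ put the curve in the form
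$$y^r=x(x-1)(x-\lambda)$$
over $F'$, with $\lambda\in F_2$, $v(\lambda)\geq0$ and $v(1-\lambda)=0$. If $v(\lambda)=0$, the curve has good reduction.

Suppose $v(\lambda)>0$, and write $\lambda=\mu^r$. The equation reduces to $y^r=x^2(x-1)$. After the substitution $x=\lambda x'$, $y=\mu^2y'$, it reduces instead to $y'^r=-x'(x'-1)$. Each of these reductions is an irreducible cyclic cover of the line with three branch points, so each has genus $(r-1)/2$. They define different valuations of the function field, since $x$ has nonconstant residue in the first and residue $0$ in the second.

Choose a regular proper model on which both appear as components of the special fiber. They have multiplicity one. By \cite[Theorem 9.5.4]{BLR}, the identity component of the special fiber of the N\'eron model is $\mathrm{Pic}^0$ of the special fiber of this model. That group has dimension $r-1$, and it surjects onto the product of the Jacobians of our two curves. The product also has dimension $r-1$, so the identity component is an abelian variety.
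\end{proof}

\subsection{Monodromy}

\begin{prop}\label{monodromy}
Suppose $r\neq p$ and $k$ contains the $r$th roots of unity. Let $\ell\neq p$ be an odd prime with $\ell\equiv1\pmod r$, and let $\pi\colon C_{1,t}\to V$ be the family over $V=\pr^1_k\setminus\{0,1,\infty\}$. Then $R^1\pi_*\Z_\ell$ has a direct summand $\mathcal{L}$ of rank two which is tamely ramified, and whose geometric monodromy group has open image in $\PGL_2(\Z_\ell)$.
\end{prop}

\begin{proof}
The action of $\mu_r$ on $y$ decomposes $R^1\pi_*\Z_\ell$ into summands $\mathcal{L}_\chi$, one for each nontrivial character $\chi$ of $\mu_r$. There are four branch points, so each summand has rank two.

The family is smooth and proper over $\pr^1\setminus\{0,1,\infty\}$ over the ring $\Z[\mu_r,1/2r\ell]$. By Abhyankar's lemma and the specialization theorem for tame sheaves (\cite[Exp.~XIII]{SGA1}, \cite[\S8.17]{Katz}), the sheaf is tame in characteristic $p$, and its geometric monodromy group is the same as over $\C$.

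We claim that this group is infinite. Otherwise the period map would lift to a holomorphic map from a finite cover of $V(\C)$ to the Siegel upper half space. That space is isomorphic to a bounded domain, so the map would be constant. By Torelli's theorem all the curves $C_{1,t}$ would be isomorphic. For $r=2$ this is false because $j$ is nonconstant. For $r\geq5$, a curve of genus $r-1$ has finitely many automorphisms, and so is a cyclic cover of the line in only finitely many ways. But the cross-ratio of the four branch points of $C_{1,t}$ is nonconstant. This proves the claim.

By \cite[1.3.9 and 3.4.1(iii)]{Del}, the Zariski closure of the geometric monodromy group of each $\mathcal{L}_\chi$ has semisimple identity component. That component is therefore trivial or $\SL_2$. By the claim it is $\SL_2$ for some $\chi$, and we take $\mathcal{L}=\mathcal{L}_\chi$. The projective image is then a compact Zariski dense subgroup of $\PGL_2(\Q_\ell)$. Its Lie algebra is a nonzero ideal of $\mathfrak{sl}_2(\Q_\ell)$, so the image is open.
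\end{proof}

\end{document}
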